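# Square integrability of the Erdős measure for Salem numbers, small sums of powers, and related problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Erdős measure (Bernoulli convolution) of a Salem number, the algebraic case excluded from the known entropy criteria. We prove that, for all but at most two values of the bias, it has a square integrable density if and only if its correlation dimension is one. We also show that full Hausdorff dimension, even for a single bias, forces lower bounds of Baker type for lacunary sums of arbitrarily many powers of the number. In degree six it forces the optimal exponent of simultaneous approximation for the arguments of its conjugates.

## 0. Introduction

Let $1<\beta<2$, and let $\mu_p$ be the distribution of $\sum_{k\ge1}\varepsilon_k\beta^{-k}$, where the $\varepsilon_k$ independently equal $1$ with probability $p\in(0,1)$ and $0$ otherwise. Following Sidorov and Vershik [SiVe], we call $\mu_p$ the *Erdős measure*. In 1939 Erdős [Er] proved that $\mu_{1/2}$ is singular when $\beta$ is a Pisot number, and Garsia [Ga] related this to a loss of entropy. In [SiVe] the case of the golden ratio was studied through a toral automorphism and its homoclinic points, with the expectation that other algebraic numbers could be treated as well.

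Entropy criteria are now known for all algebraic $\beta$ except the Salem numbers. By [CFMZ1, Theorems A and B], for a non-Salem algebraic $\beta$ the measure $\mu_p$ is absolutely continuous exactly when Garsia's entropy exceeds $\log\beta$. It has a density in $L^r$, $1<r<\infty$, exactly when the Rényi entropy rate of order $r$ exceeds $\log\beta$. That paper also describes related work of Kittle and Kogler, Cohen, and Hokanson.

For a Salem number neither inequality can hold, because there are only $\beta^{n+o(n)}$ distinct sums of $n$ terms. In degree four, $\mu_{1/2}$ is singular [OA], and its correlation and Hausdorff dimensions are less than one [CFMZ2], [CFMZ3]; see also [DD]. For earlier work on Salem numbers see [Fe].

*The aim of this paper is to find what replaces these criteria for a Salem number of arbitrary degree.* We

1. prove that the biases $p$ for which $\mu_p$ has correlation dimension one form a closed interval, and that $\mu_p$ has an $L^2$ density throughout its interior (Theorem 2.6);
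2. prove that if $\dim\mu_p=1$ for some $p$, then every lacunary sum $\pm\beta^{n_1}\pm\dots\pm\beta^{n_k}$ with $0\le n_i\le N$ has modulus at least $N^{-Ck}$ at some conjugate of $\beta$ on the unit circle (Theorem 4.3);
3. prove that in degree six the same hypothesis forces the arguments of the conjugates to have simultaneous approximation exponent exactly $1/2$ (Theorem 4.4).

We do not decide whether any Salem number gives an absolutely continuous measure, and the interval in (1) may be empty. Results (2) and (3) show why this question is hard. For two terms, a polynomial lower bound follows from Baker's theory [Ba]. To our knowledge none is known for an arbitrary number of terms. A single absolutely continuous example would supply one.

Several ideas are borrowed. Adding randomly shifted copies of a frequency, bounding the entropy of the sum by conditioning on the individual pasts, and varying the rounding threshold all come from [CFMZ1, §1.5]. There an additional expanding place of $\mathbb Q(\beta)$ controls the moments at which a frequency can branch. A Salem number has no such place, and we use a bounded number of copies together with Lemma 2.3 instead. Proposition 3.1 is a "rare stretch" argument of the kind used for directed polymers (compare [JuLa]). It may overlap with the entropy rigidity results of [DD], and we use it only as a tool.

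Section 1 contains the preliminaries. In Section 2 we prove the criterion for square integrability. In Section 3 we bound the number of large Fourier coefficients of a measure of full dimension. In Section 4 we construct such coefficients from small sums of powers.

## 1. Erdős measure and the arithmetic of a Salem number

**1.1. Notation.** We write $\|x\|$ for the distance from $x$ to $\mathbb Z$ and $H$ for Shannon entropy. Positive constants $c,C$ may depend on $\beta$ and the biases. We have
$$|\widehat\mu_p(\xi)|^2=\prod_{k\ge1}w_p(\xi\beta^{-k}),\qquad w_p(x)=1-4p(1-p)\sin^2\pi x\ \ge\ \cos^2\pi x. \tag{1.1}$$

A *Salem number* $\beta$ is an algebraic integer of degree $2m+2\ge4$ whose conjugates are $\beta$, $\beta^{-1}$ and $2m$ numbers of modulus one. It is a unit. We call the last $2m$ embeddings $\sigma$ of $\mathbb Q(\beta)$ *central*. For $\gamma\in\mathbb Z[\beta]$, let $\gamma'$ be its image under $\beta\mapsto\beta^{-1}$, and put
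$$|\gamma|_c=\max_{\sigma\text{ central}}|\sigma\gamma|.$$
Traces are integers, so for all $t\in\mathbb Z$,
$$\gamma\beta^t\equiv-\gamma'\beta^{-t}-c_t(\gamma)\pmod 1,\qquad c_t(\gamma)=\sum_{\sigma\text{ central}}\sigma(\gamma\beta^t),\qquad |c_t(\gamma)|\le2m|\gamma|_c. \tag{1.2}$$

**1.2. Finite sums.** Let $\beta$ be a Salem number and $S_n=\sum_{k=0}^{n-1}\varepsilon_k\beta^k$, the digits being independent as above. The ring $\mathbb Z[\beta]$ is a lattice in $\mathbb R^2\times\mathbb C^m$. A value $\gamma$ of $S_n$, or a difference of two values, satisfies $|\gamma'|\le C$ and $|\gamma|_c\le n$. Counting lattice points gives the following.

**Lemma 1.1.** *The variable $S_n$ takes at most $Cn^{2m}\beta^n$ values. An interval of bounded length contains $O(n^{2m})$ of these values, and $O(n^{2m})$ of their differences.*

The measure $\mu_p$ is exact dimensional [FeHu], so $\dim\mu_p$ equals its entropy dimension. Since $H(S_{jn})\le jH(S_n)$,
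$$\dim\mu_p=1\quad\Longrightarrow\quad H(S_n)\ge n\log\beta\quad\text{for all }n. \tag{1.3}$$

Put $I(r)=(\mu_p\times\mu_p)\{|x-y|\le r\}$. The *correlation dimension* is $D_2(\mu_p)=\liminf_{r\to0}\log I(r)/\log r$. It is at most one, and it equals one if $\mu_p$ has an $L^2$ density. Let $c_n(p)=\sum_\gamma\mathbb P(S_n=\gamma)^2$.

**Lemma 1.2.** *For a Salem number, $D_2(\mu_p)=1$ if and only if $c_n(p)\le\beta^{-n}$ for all $n$. In this case*
$$\int_{-R}^R|\widehat\mu_p(\xi)|^2\,d\xi=O\big((\log R)^{2m}\big).$$

*Proof.* We have $c_n^{\,j}\le c_{jn}\le I(C\beta^{-jn})$. Letting $j\to\infty$ proves the necessity.

Conversely, let $\widetilde S_n$ be an independent copy of $S_n$. By Cauchy–Schwarz, $\mathbb P(S_n-\widetilde S_n=\gamma)\le c_n$ for every $\gamma$. Lemma 1.1 then gives $I(\beta^{-n})\le Cn^{2m}\beta^{-n}$, so $D_2(\mu_p)=1$. Finally, $\int_{-R}^R|\widehat\mu_p|^2\le CR\,I(1/R)$, as one sees by integrating $|\widehat\mu_p|^2$ against a Fejér kernel. ∎

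## 2. Superposition of frequencies and square integrability

Until Theorem 2.6, $\beta$ is any number in $(1,2)$ and $p\ne\frac12$.

**2.1. Cost and energy.** The function $\psi=-\log w_p$ is smooth, even and $1$-periodic, and $0\le\psi(x)\le C_1\|x\|^2$. Define the *cost* and the *energy* of a frequency $\xi$ by
$$\Psi(\xi)=\sum_{k\ge1}\psi(\xi\beta^{-k}),\qquad E(\xi)=\sum_{k\ge1}\|\xi\beta^{-k}\|^2 .$$
These functions and their partial sums are uniformly Lipschitz. Hence a sum of $e^{-\Psi}$ over a $1$-separated set is at most a constant times the integral over the $1$-neighbourhood of that set.

We assume that for some $A\ge1$ and all large $R$,
$$\int_{-R}^Re^{-\Psi(\xi)}\,d\xi\le(\log R)^A. \tag{2.1}$$

**Lemma 2.1.** *For every integer $s\ge0$ and every interval $\Delta$ of length at most $2\beta^s$,*
$$\sum_{h\in\Delta\cap\mathbb Z}\ \prod_{k=1}^sw_p(h\beta^{-k})\le C(s+2)^A .$$

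*Proof.* The product $W(\xi)=\prod_{k\le s}w_p(\xi\beta^{-k})$ is nonnegative and is the Fourier transform of a positive measure. The function $g(x)=(2-|x|)_+$ has a nonnegative Fourier transform. Hence $\int W(\xi)\,g((\xi-\xi_0)\beta^{-s})\,d\xi$ is largest at $\xi_0=0$. On $[-2\beta^s,2\beta^s]$ we have $W\le Ce^{-\Psi}$. Apply (2.1), and compare the sum with the integral. ∎

We will also use the Gibbs inequality
$$H(Y)-\mathbb Ef(Y)\le\log\sum_ye^{-f(y)}.$$
Equality holds when the law of $Y$ is proportional to $e^{-f}$.

**2.2. Two elementary inequalities.** The next lemmas say that cost and entropy are almost additive when the summands are seldom active at the same time.

**Lemma 2.2.** *For independent uniform signs,*
$$\mathbb E\,\psi(\pm x_1\pm\dots\pm x_J)\le\sum_i\psi(x_i)+C_J\sum_{i<j}\|x_i\|^2\|x_j\|^2.$$

*Proof.* The smooth periodic function $\frac12\psi(x+y)+\frac12\psi(x-y)-\psi(x)-\psi(y)$ is even in each variable and vanishes on both axes. It is therefore $O(\|x\|^2\|y\|^2)$. Now use induction on $J$ and $\|\sum\pm x_i\|^2\le J\sum\|x_i\|^2$. ∎

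**Lemma 2.3.** *Let $Y_1,\dots,Y_J$ be independent integer variables, each taking at most three values. Put $\pi_i=1-\max_y\mathbb P(Y_i=y)$. Then*
$$H(Y_1+\dots+Y_J)\ge\sum_iH(Y_i)-9^J\sum_{i<j}\sqrt{\pi_i\pi_j}.$$

*Proof.* Let $P$ be the law of the vector $Y=(Y_i)$. Write $y\sim\tilde y$ if these vectors are distinct and have the same sum. Since $\log(1+u)\le\sqrt u$,
$$H\Big(Y\,\Big|\,\sum Y_i\Big)=\sum_yP(y)\log\Big(1+\sum_{\tilde y\sim y}\frac{P(\tilde y)}{P(y)}\Big)\le\sum_{y\sim\tilde y}\sqrt{P(y)P(\tilde y)}.$$
Two such vectors differ in at least two coordinates $i,j$. Fix a most likely value of each variable. In each of these two coordinates, one of the vectors has a different value. Hence $P(y)P(\tilde y)\le\pi_i\pi_j$. There are at most $9^J$ pairs. ∎

**2.3. Frequencies of low energy.** The following estimate is the main step of the section.

**Proposition 2.4.** *Assume (2.1), and fix $K\ge1$. Let $\mathcal H_N$ be the set of integers $h$ with $|h|\le\beta^N$ and $E(h)\le K\log N$. Then*
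$$Z_N:=\sum_{h\in\mathcal H_N}e^{-\Psi(h)}=N^{o(1)}.$$

*Proof.* Clearly $1\le Z_N\le CN^A$. Fix $J\ge2$ and let $N\to\infty$. Implied constants may depend on $J$ and $K$. Put
$$\eta=(\log N)^{-2},\qquad M=\lceil(\log N)^{11}\rceil.$$
Give $h\in\mathcal H_N$ the probability $e^{-\Psi(h)}/Z_N$. This law is symmetric, and
$$H(h)=\log Z_N+\mathbb E\Psi(h)=O(\log N). \tag{2.2}$$

Let $h_1,\dots,h_J$ be independent copies of $h$. Let $s=(s_1,\dots,s_J)$ consist of further independent variables, uniform on $\{0,\dots,M-1\}$. Put
$$\xi_i=h_i\beta^{-s_i},\qquad\xi=\xi_1+\dots+\xi_J.$$

For a threshold $\theta\in[\frac13,\frac23]$, to be chosen below, define
$$a_k(x)=\lfloor x\beta^{-k}+\theta\rfloor,\qquad \mathbf a(x)=(a_k(x))_{k\ge1}.$$
For all frequencies under consideration, $a_k=0$ when $k>k_0$, where $k_0=O(N)$.

*1. One copy.* Given $s_i$ and $a_1(\xi_i)$, the integer $h_i$ lies in an interval of length $\beta^{s_i+1}$. By Lemma 2.1 and the Gibbs inequality,
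$$H(h_i\mid a_1(\xi_i),s_i)-\mathbb E\sum_{k\le s_i}\psi(h_i\beta^{-k})\le O(\log M).$$
Subtracting this from the identity in (2.2), we obtain
$$H(\mathbf a(\xi_i)\mid s_i)-\mathbb E\Psi(\xi_i)\ge\log Z_N-O(\log M). \tag{2.3}$$

*2. The cost of the sum.* Averaging over $s_j$ shows that, for $i\ne j$,
$$\mathbb E\sum_k\|\xi_i\beta^{-k}\|^2\|\xi_j\beta^{-k}\|^2\le(K\log N)^2/M. \tag{2.4}$$
The $\xi_i$ are independent and symmetric. Lemma 2.2 therefore gives
$$\mathbb E\Psi(\xi)\le\sum_i\mathbb E\Psi(\xi_i)+o(1). \tag{2.5}$$

*3. Rounding.* Let $A_k=\sum_ia_k(\xi_i)$ and $\mathbf A=(A_k)$. We claim that $\theta$ can be chosen so that
$$\delta:=\sum_k\mathbb P\big(A_k\ne a_k(\xi)\big)=o(1).$$
Take $\theta$ uniform in $[\frac13,\frac23]$. For each $k$, write $\xi_i\beta^{-k}=n_i+e_i$ with $n_i\in\mathbb Z$ and $|e_i|\le\frac12$. By (2.4), the expected number of $k$ at which two of the $|e_i|$ exceed $\eta$ is $O(\eta^{-4}(\log N)^2/M)=o(1)$.

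At any other $k$, all errors except possibly one, say $e_i$, have modulus at most $\eta$. Then $A_k\ne a_k(\xi)$ requires $\|e_i+\theta\|\le J\eta$. This event has probability at most $6J\eta$ in $\theta$, and for large $N$ it forces $|e_i|\ge\frac14$. The energy bound allows only $O(\log N)$ such indices $k$. Their contribution is $O(\eta\log N)=o(1)$, which proves the claim. Fix a suitable $\theta$.

The differences $A_k-a_k(\xi)$ take $O(1)$ values. By concavity, the sum of their entropies is at most $\delta\log(Ck_0/\delta)=o(\log N)$.

Moreover, given $a_1(\xi)$, there are at most $k_0$ possibilities for $\mathbf a(\xi)$. Indeed, on the relevant interval each $a_k$ with $k\ge2$ is nondecreasing and has at most one jump. Thus
$$H(\mathbf A\mid s)\le H(a_1(\xi)\mid s)+(1+o(1))\log N.$$
The integer $a_1(\xi)$ determines $\xi$ up to $O(1)$. By (2.1) and the Gibbs inequality, it follows that
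$$H(\mathbf A\mid s)-\mathbb E\Psi(\xi)\le(A+1+o(1))\log N. \tag{2.6}$$

*4. The entropy of the sum.* We reveal the digits in decreasing order of $k$. Let $\mathcal F_k$ be generated by $s$ and all $a_n(\xi_i)$ with $n>k$. The chain rule gives
$$H(\mathbf A\mid s)\ge\sum_kH(A_k\mid\mathcal F_k).$$
Given $\mathcal F_k$, the variables $a_k(\xi_i)=a_{k+s_i}(h_i)$ are independent. Each takes at most three values, since $\beta<2$.

Let $\pi_n(h)$ be one minus the largest conditional probability of a value of $a_n(h)$, given $a_{n+1}(h),a_{n+2}(h),\dots$. By Lemma 2.3,
$$H(\mathbf A\mid s)\ge\sum_iH(\mathbf a(\xi_i)\mid s_i)-9^J\sum_{i<j}\sum_k\mathbb E\sqrt{\pi_{k+s_i}(h_i)\,\pi_{k+s_j}(h_j)}. \tag{2.7}$$

A variable whose largest probability is $1-\pi$ has entropy at least $\max\{\pi,\pi\log(1/\pi)\}$. Hence (2.2) and the chain rule give
$$\sum_n\mathbb E\pi_n=O(\log N),\qquad\sum_n\mathbb E\,\pi_n\mathbf 1_{\pi_n<\eta}=O\Big(\frac{\log N}{\log(1/\eta)}\Big). \tag{2.8}$$
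For $\pi,\tilde\pi\in[0,1]$ and $\kappa>0$ we have
$$\sqrt{\pi\tilde\pi}\le\mathbf 1_{\pi\ge\eta}\mathbf 1_{\tilde\pi\ge\eta}+\kappa(\pi+\tilde\pi)+\kappa^{-1}\big(\pi\mathbf 1_{\pi<\eta}+\tilde\pi\mathbf 1_{\tilde\pi<\eta}\big).$$
Apply this in (2.7) with $\kappa=(\log(1/\eta))^{-1/2}$.

The expected number of $n$ with $\pi_n\ge\eta$ is $O(\eta^{-1}\log N)$. By independence and averaging over $s_j$, the first term contributes $O(\eta^{-2}(\log N)^2/M)=o(1)$. By (2.8), the other terms contribute $O(\kappa\log N)=o(\log N)$. Therefore
$$H(\mathbf A\mid s)\ge\sum_iH(\mathbf a(\xi_i)\mid s_i)-o(\log N). \tag{2.9}$$

*5. Conclusion.* Relations (2.3), (2.5), (2.6) and (2.9) give
$$J\log Z_N\le(A+1+o(1))\log N.$$
Since $J$ is arbitrary, the proposition follows. ∎

**2.4. The criterion.** We first prove a statement valid for every base.

**Theorem 2.5.** *Let $1<\beta<2$. Suppose that $\int_{-R}^R|\widehat\mu_p|^2$ grows at most like a power of $\log R$. Then $\mu_{\tilde p}$ has an $L^2$ density for every $\tilde p$ with $|\tilde p-\frac12|<|p-\frac12|$.*

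*Proof.* We may assume $p\ne\frac12$, so that (2.1) holds. We claim that for some $c>0$ and all large $N$,
$$|h|\ge\beta^N\quad\Longrightarrow\quad E(h)\ge c\log N. \tag{2.10}$$

The integer parts of the numbers $h\beta^{-j}$, $j\ge0$, include at least $N-C$ distinct integers of modulus at most $\beta^N$. Each has energy at most $E(h)+C$. Take $c=\min\{\frac12,\frac1{2C_1}\}$. If $E(h)<c\log N$, these integers lie in $\mathcal H_N$ for $K=1$, and each has cost at most $\frac12\log N+C$. Then $Z_N\ge C^{-1}N^{1/2}$, contrary to Proposition 2.4. This proves (2.10).

By (1.1), there is $\lambda>0$ such that $w_{\tilde p}(x)\le w_p(x)e^{-\lambda\|x\|^2}$. Choose $K\ge1$ with $\lambda K\ge A+1$. Separate the frequencies with $E(h)\le K\log(2N)$ from the others. Then (2.10), (2.1) and Proposition 2.4 give
$$\sum_{\beta^N\le|h|<\beta^{2N}}e^{-\Psi(h)-\lambda E(h)}\le N^{-\lambda c}Z_{2N}+CN^{A-\lambda K}\le N^{-\lambda c+o(1)}+CN^{-1}.$$
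Summing over $N=2^j$ shows that $\sum_he^{-\Psi(h)-\lambda E(h)}<\infty$. Since $\Psi$ and $E$ are Lipschitz, the corresponding integral converges. It dominates $\int|\widehat\mu_{\tilde p}|^2$. ∎

**Theorem 2.6.** *Let $\beta\in(1,2)$ be a Salem number. The set*
$$\Pi=\{p\in(0,1):D_2(\mu_p)=1\}$$
*is a closed interval symmetric about $\frac12$, possibly empty or a single point. The measure $\mu_p$ has an $L^2$ density for $p$ in the interior of $\Pi$, and has none for $p\notin\Pi$.*

*In particular, for all but at most two values of $p$, the following are equivalent:*

1. *$\mu_p$ has an $L^2$ density;*
2. *$D_2(\mu_p)=1$;*
3. *$c_n(p)\le\beta^{-n}$ for every $n$.*

*Proof.* By Lemma 1.2, the set $\Pi$ is defined by the polynomial inequalities $c_n(p)\le\beta^{-n}$. It is therefore closed and symmetric. The inequality for $n=1$ keeps it away from $0$ and $1$.

If $p\in\Pi$, then Lemma 1.2 and Theorem 2.5 give an $L^2$ density for every $\tilde p$ strictly between $p$ and $1-p$. Such a $\tilde p$ belongs to $\Pi$, because an $L^2$ density implies $D_2=1$. ∎

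**Corollary 2.7.** *For a Salem number, either every biased Erdős measure has correlation dimension less than one, or the unbiased measure has an $L^2$ density.*

## 3. Full dimension and large Fourier coefficients

From now on $\beta$ is a Salem number of degree $2m+2$, and $p\in(0,1)$ may equal $\frac12$.

**Proposition 3.1.** *Suppose that $\dim\mu_p=1$, and put $q=12m+3$. For an integer $L\ge1$ and $0<a\le1$, a $1$-separated subset of $[-\beta^L,\beta^L]$ on which $|\widehat\mu_p|\ge a$ has at most $CL^{2q}a^{-q-1}$ points.*

*Proof.* Let $B$ be a set of values of $S_L$ with probability $\pi>0$. Put $n=\lceil1/\pi\rceil$ and $N=nL$, and divide $N$ digits into $n$ blocks of length $L$. With probability at least $\frac12$, some block has its value in $B$.

By Lemma 1.1, $S_N$ takes at most $V=CN^{2m}\beta^N$ values. On the event just described it takes at most $\tau V$ values, where
$$\tau=CnN^{2m}|B|\beta^{-L}.$$
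To see this, specify the block, its value, and the sums on its two sides. By (1.3),
$$N\log\beta\le H(S_N)\le\log(2V)+\tfrac12\min\{0,\log\tau\}.$$
Hence $\tau\ge cN^{-4m}$. Since $n\le N\le2L/\pi$, we obtain
$$|B|\ge c\beta^L(\pi/L)^{6m+1}.$$

Let $P$ be the law of $S_L$, and put $s=1/(12m+2)$. Apply the last inequality to $B=\{\gamma:P(\gamma)\ge u\beta^{-L}\}$, which has at most $\beta^L/u$ elements. We find $P(B)\le CLu^{-2s}$. Integration in $u$ gives
$$\sum_\gamma P(\gamma)^{1+s}\le CL\beta^{-Ls}.$$

Let $f$ be the density of the convolution of $\mu_p$ with the uniform distribution on $[0,\beta^{-L}/4]$. Then
$$f\le C\beta^L\sum_\gamma P(\gamma)\mathbf 1_{\Delta_\gamma},$$
where the intervals $\Delta_\gamma$ have length $C\beta^{-L}$. By Lemma 1.1 they overlap with multiplicity $O(L^{2m})$. Therefore $\int f^{1+s}\le CL^{1+2ms}\le CL^2$.

The exponent conjugate to $1+s$ is $q$, so the Hausdorff–Young inequality gives
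$$\int_{-\beta^L}^{\beta^L}|\widehat\mu_p|^q\le CL^{2q}.$$
Since $\widehat\mu_p$ is Lipschitz, each point of the separated set contributes at least $ca^{q+1}$ to this integral. ∎

## 4. Small sums of powers

By (1.2), an element of $\mathbb Z[\beta]$ with small central conjugates plays the role of a homoclinic point. Its multiples by $\beta^t$ are close to integers outside a short range of $t$. We will combine many such elements to produce large Fourier coefficients.

In this section $r>0$ is small, $X=\log(1/r)$, and $B\ge1$ is a bound for certain integer coefficients. How small $r$ must be may depend on $B$. *The constants $K$ and $C$ do not depend on $B$.*

**4.1. Avoiding the zeros of the cosine.** The following lemma lets us include the unbiased measure.

**Lemma 4.1.** *There are constants $K,C$ such that, for all sufficiently small $r$, there is a random element $\alpha\in\mathbb Z[\beta]$ with the following properties:*

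1. *$|\alpha|_c\le r$ and $|\alpha|,|\alpha'|\le r^{-K}$ always, and $\mathbb P(\alpha=0)\le r$;*
2. *$\mathbb P(\|b\alpha\beta^t-\frac12\|\le\eta)\le C\eta$ for all integers $t$ and $1\le|b|\le B$, and all $\eta\ge r$.*

*Proof.* Minkowski's theorem gives $\alpha_0\in\mathbb Z[\beta]$ with $\alpha_0>0$, $|\alpha_0|_c\le r^3$, and $\alpha_0,|\alpha_0'|\le r^{-3m-1}$. Its norm is a nonzero integer, so also $\alpha_0,|\alpha_0'|\ge r^{3m+1}$.

Put $M=\lfloor1/r\rfloor$ and $L=\lceil K_1X\rceil$, with $K_1$ a large constant. Define
$$\alpha=\alpha_0\sum_{j=0}^Ln_j\beta^j,$$
where the $n_j$ are independent and uniform on $\{-M,\dots,M\}$. Property (1) is immediate.

For (2), put $y=c_1/(|b|M)$, where $c_1\le\frac1{20}$ is a small constant. Let $t_-$ be the least integer with $\alpha_0\beta^{t_-}\ge y$. Let $t_+$ be the greatest integer with $|\alpha_0'|\beta^{-t_+}\ge2y$. Both are $O(X)$, so we may choose $K_1$ such that $L\ge t_+-t_-$. By (1.2),
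$$y\le\|\alpha_0\beta^{t_\pm}\|\le5y.$$

Suppose that $\{t,\dots,t+L\}$ contains $t_-$ or $t_+$. Then $b\alpha\beta^t$ has, modulo one, an independent summand $n_jz$ with $c_1/M\le|z|\le5c_1/M$. This summand lies in any given arc of length $2\eta$ with probability $O(\eta+1/M)$, which proves (2) in this case.

Otherwise $\{t,\dots,t+L\}$ lies entirely to the left of $t_-$ or entirely to the right of $t_+$. Summing geometric series, and using (1.2) in the second case, we get
$$\sum_{j=0}^L\|\alpha_0\beta^{t+j}\|\le Cy+2m(L+1)r^3.$$
Hence $\|b\alpha\beta^t\|\le\frac18$ if $c_1$ and $r$ are small. Again (2) follows. ∎

**4.2. Chains.** Put $\ell=\lceil(K+2)X/\log\beta\rceil$, so that $r^{-K}\beta^{-\ell}\le r^2$.

**Definition.** A *chain* of $k$ terms and span $n$ is a sum
$$Q=\sum_{i=1}^kb_i\beta^{-t_i},\qquad0=t_1<\dots<t_k=n,$$
with integers $t_i,b_i$ satisfying $t_{i+1}-t_i>2\ell$ and $1\le|b_i|\le B$. Its partial sums $Q_i=\sum_{j\le i}b_j\beta^{-t_j}$ are required to satisfy
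$$\rho_i:=r|Q_i|_c\le r^{1/2}.$$
The *energy of the gaps* is
$$\Phi(Q)=\sum_{i<k}(t_{i+1}-t_i)\rho_i^2.$$

**Proposition 4.2.** *Suppose that $\dim\mu_p=1$ and that $r$ is sufficiently small. Let $Q$ be a chain, and put $D=n+2\ell+1$. If $r|Q|_c\le\rho\le r^{1/2}$ and $\rho^{-2}\ge2D^{3/2}$, then*
$$\log(1/\rho)\le C\big(kX+\Phi(Q)\big).$$

*Proof.* By Lemma 4.1, a union bound and Markov's inequality, we can fix $\alpha\ne0$ satisfying the bounds in part (1) of that lemma, and also
$$\|b_i\alpha\beta^t-\tfrac12\|\ge r^{1/4}\quad(i\le k,\ |t|\le\ell),\qquad\sum_{i\le k}\sum_{|t|\le\ell}\log\frac1{\|b_i\alpha\beta^t-\frac12\|}\le CkX. \tag{4.1}$$
Indeed, there are at most $2B$ different coefficients, so the first condition fails with probability $O(B\ell r^{1/4})$. Each logarithm, truncated at $\frac14X$, has bounded expectation. Since the norm of $\alpha$ is a nonzero integer, we also have $|\alpha|\ge r^K$.

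Put $T=\lfloor\rho^{-2}\rfloor$ and $J=6q+3$, with $q$ as in Proposition 3.1. For any multiples $s_1<\dots<s_J$ of $D$ in $[0,T-D]$, consider
$$\xi=\alpha Q\sum_{j=1}^J\beta^{T-s_j}.$$
Since $D\le T^{2/3}$, there are at least $cT^{J/3}$ choices. The resulting frequencies lie in $[-\beta^{2T},\beta^{2T}]$. They are $1$-separated, because $|Q|\ge\frac12$ and any two differ by at least $\frac12|\alpha Q|\beta^D$.

To bound $|\widehat\mu_p(\xi)|$ from below, consider
$$x_\tau=\xi\beta^{\tau-T}=\sum_{i,j}b_i\alpha\beta^{\tau-s_j-t_i},\qquad\tau<T.$$
The windows $|\tau-s_j-t_i|\le\ell$ are disjoint. A term whose window lies after $\tau$ is small as a real number. To a term whose window lies before $\tau$ we apply (1.2). Thus, modulo one, $x_\tau$ is the sum of three contributions:

- the term whose window contains $\tau$, if there is one;
- the central contribution of the earlier terms;
- tails of total size $O(Br^2)$, decaying geometrically with the distance from the windows.

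The central contribution vanishes before the first window. After the $i$th term of a copy of $Q$, it has modulus at most $2m(\rho_i+J\rho)$.

Inside a window the last two contributions are $O(r^{1/2})$. By (4.1), they reduce the distance to $\frac12$ by at most a factor of two. Since $|\cos\pi x|\ge2\|x-\frac12\|$, the windows contribute at most $CkX$ to $\sum_\tau-\log|\cos\pi x_\tau|$.

Outside the windows, $\|x_\tau\|\le\frac14$, so $-\log|\cos\pi x_\tau|\le C\|x_\tau\|^2$. These indices contribute at most $C(\Phi(Q)+T\rho^2+k)$. By (1.1),
$$|\widehat\mu_p(\xi)|\ge\exp\big(-C(kX+\Phi(Q))\big).$$
Proposition 3.1 now gives
$$cT^{2q+1}\le CT^{2q}\exp\big(C(kX+\Phi(Q))\big),$$
which is the assertion. ∎

**4.3. Arbitrarily many powers.**

**Theorem 4.3.** *Let $\beta\in(1,2)$ be a Salem number, and suppose that $\dim\mu_p=1$ for some $p$. There are $C,N_0$ with the following property. If $N\ge N_0$, $k\ge1$, and the integers $0\le n_1<\dots<n_k\le N$ satisfy $n_{i+1}-n_i\ge(\log N)^2$, then for every choice of signs,*
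$$\big|\pm\beta^{n_1}\pm\dots\pm\beta^{n_k}\big|_c\ge N^{-Ck}.$$

*Proof.* Take $B=1$ and $r=N^{-2}$. Let $Q$ be the given sum multiplied by $\beta^{-n_k}$, which does not change $|\cdot|_c$. For large $N$ the gaps exceed $2\ell$, and $\rho_i\le rk\le r^{1/2}$. Thus $Q$ is a chain, it is nonzero, and $\Phi(Q)\le Nr\le1$.

If $|Q|_c\ge1$ there is nothing to prove. Otherwise $\rho=r|Q|_c$ satisfies $\rho^{-2}\ge N^4\ge2D^{3/2}$, and Proposition 4.2 applies. ∎

**4.4. Degree six.** Let the central conjugates of $\beta$ be $e^{\pm2\pi i\theta_1}$ and $e^{\pm2\pi i\theta_2}$. By Dirichlet's theorem, $\max_j\|g\theta_j\|\le g^{-1/2}$ for infinitely many integers $g\ge1$. We show that any improvement of this exponent lowers the dimension.

**Theorem 4.4.** *Let $\beta\in(1,2)$ be a Salem number of degree six, and suppose that $\dim\mu_p=1$ for some $p$. Then, for every $\epsilon>0$ and all sufficiently large integers $g$,*
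$$\max\{\|g\theta_1\|,\|g\theta_2\|\}>g^{-1/2-\epsilon}.$$

*Proof.* Put $\delta(g)=|1-\beta^{-g}|_c$, so that $\delta(ag)\le a\delta(g)$ for positive integers $a$. If the assertion fails, there is $\epsilon\in(0,\frac12)$ for which infinitely many $g$ satisfy
$$\delta(g)\le g^{-(1+4\epsilon)/2}.$$
Call these integers *good*.

Let $d(G)$ be the least integer in $[1,G]$ at which $\delta$ attains its minimum on that range. The function $d$ is nondecreasing, and Dirichlet's theorem gives $\delta(d(G))\le CG^{-1/2}$.

*1. The construction.* Start with $Q^{(0)}=1$ and $X_0=X$. At step $l$, choose $v_l\in\{1,2\}$ and put
$$a_l=3\cdot8^l\ell,\qquad g_l=a_l\,d(e^{2X_l}/a_l),\qquad Q^{(l+1)}=Q^{(l)}(1-\beta^{-g_l})^{v_l}.$$
We will maintain
$$r|Q^{(l)}|_c\le e^{-X_l},\qquad X_{l+1}\ge\tfrac32X_l.$$
In particular, $\log(Ca_l^2)\le\frac12\sqrt{X_l}$ for all $l$ when $X$ is large.

Dirichlet's bound gives $\delta(g_l)\le\exp(-X_l+\frac12\sqrt{X_l})$. We may therefore always make an *ordinary step*, with
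$$X_{l+1}=(1+v_l)X_l-\sqrt{X_l}.$$

Suppose that a good $g$, with $y=\frac12\log g$, satisfies
$$(1+\epsilon/4)y\le X_l\le(1+\epsilon)y. \tag{4.2}$$
For large $X$ we then have $g\le e^{2X_l}/a_l$. Hence
$$\delta(g_l)\le a_l\delta(g)\le\exp\big(-(1+2\epsilon)X_l+\tfrac12\sqrt{X_l}\big).$$
In this case we may make a *special step*, with $v_l=1$ and
$$X_{l+1}=2(1+\epsilon)X_l-\sqrt{X_l}.$$
Over any number of steps, the square root terms change $X_l$ by a factor $1-O(X^{-1/2})$.

Since $\log3/\log2$ is irrational, there is $b_0=b_0(\epsilon)$ such that every sufficiently large $Y$ admits integers $a\ge0$ and $0\le b\le b_0$ with
$$(1+\epsilon/2)Y\le2^a3^b\le(1+\epsilon)Y.$$
So from any stage we can choose a large good $g$ and reach (4.2) by ordinary steps, at most $b_0$ of which have $v_l=2$. We then make a special step.

Repeat this procedure $U$ times, where $U$ is fixed before $r$. Let $Q$ and $X_*$ be the final sum and the final value of $X_l$. Put $k=\prod_l(1+v_l)$. For large $X$,
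$$r|Q|_c\le e^{-X_*},\qquad X_*\ge\tfrac12(1+\epsilon)^UkX. \tag{4.3}$$

*2. The sum $Q$ is a chain.* We have $g_0\ge3\ell$, $g_{l+1}\ge8g_l$ and $g_l\le e^{2X_l}$. The span of $Q^{(l)}$ is therefore at most $\frac27g_l$. Thus $Q^{(l+1)}$ consists of $1+v_l$ shifted multiples of $Q^{(l)}$, separated by gaps greater than $2\ell$. It follows that $Q$ has $k$ terms, with coefficients bounded by $B=2^{Ub_0}$.

Every partial sum of $Q^{(l+1)}$ has the form
$$PQ^{(l)}\pm\binom{v_l}{j}\beta^{-jg_l}Q^{(l)}_i,\qquad|P|_c\le3. \tag{4.4}$$
If $R_l$ denotes the largest $\rho_i$ for $Q^{(l)}$, then $R_{l+1}\le v_lR_l+3e^{-X_l}$. Hence $R_l\le CBr\le r^{1/2}$ for small $r$, as required.

*3. The energy of the gaps.* Write $\Phi_l=\Phi(Q^{(l)})$, and let $k_l$ be the number of terms of $Q^{(l)}$. The span of $Q^{(l+1)}$ is at most $3e^{2X_l}$. So the first summand in (4.4) contributes $O(1)$ to the weighted $\ell^2$ norm $\sqrt{\Phi_{l+1}}$. In the gaps joining the copies, only that summand is present.

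For $v=1,2$ we have $\sum_j\binom vj^2=v(1+v)$. The triangle inequality therefore gives
$$\sqrt{\Phi_{l+1}/k_{l+1}}\le\sqrt{v_l}\,\sqrt{\Phi_l/k_l}+C/\sqrt{k_{l+1}}.$$
Since $k_l\ge2^l$ and $\prod_lv_l\le B$, we obtain $\Phi(Q)\le CBk$.

*4. Conclusion.* If $l$ is the last step, then $D\le4e^{2X_l}$ and $X_*\ge2X_l$. Thus $\rho=e^{-X_*}$ satisfies the hypotheses of Proposition 4.2. For $X\ge B$, that proposition gives $X_*\le CkX$, with $C$ independent of $U$. This contradicts (4.3) when $U$ is large. ∎

**Remark 1.** In degree four Dirichlet's theorem gives $\delta(d(G))\le C/G$. Every step of the construction can then be special, so $\dim\mu_p<1$ without any Diophantine assumption. This recovers the dimension drop of [CFMZ3]; see also [DD]. Degree six is the borderline for the construction, since an ordinary step multiplies the precision and the number of terms by essentially the same factor.

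**Remark 2.** The following questions remain open.

1. Is the interval $\Pi$ nonempty for some Salem number? An $L^2$ density would imply the conclusion of Theorem 4.3 for that number.
2. Does $\dim\mu_p=1$ imply absolute continuity for all but finitely many $p$?
3. What happens at the endpoints of $\Pi$?
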